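\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Cell}{\mathit{Cell}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\begin{document}
\title{Cellularization of Postnikov pieces in stable homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

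\begin{abstract}
We prove that if the homotopy groups of a spectrum $X$ lie in degrees $[a,b]$, then those of any cellularization of $X$ lie in $[a-1,b]$ and those of any homotopical localization lie in $[a,b+1]$, even if the functor is not triangulated. We find exactly the degrees in which some cellularization of $X$ is nonzero, and show that the homotopy groups of the nullifications of $X$ do not depend on its $k$-invariants. We also classify all cellularizations of the integral Eilenberg-Mac\,Lane spectrum. The bounds hold for modules over any connective commutative ring spectrum with hereditary $\pi_0$. They have no analogue in arbitrary finite dimension: a power series ring in four variables has a cellularization with nonzero homology in every negative degree.
\end{abstract}
\maketitle

\section{Introduction}
The $A$-cellularization $\Cell_AX\to X$, introduced for spaces by Farjoun~\cite{Far96}, is the best approximation to $X$ by an object assembled from $A$ by homotopy colimits. In a stable category such objects need not be closed under desuspensions or extensions, so $\Cell_A$ need not preserve triangles. The same is true of the nullification $P_A$ and of the localization $L_f$ with respect to a map~$f$.

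Guti\'errez \cite[Theorems 5.1 and 6.3]{Gut12} proved that cellularizations preserve modules over connective rings, and deduced that
$$
\Cell_A\Sigma^nHG\cong\Sigma^{n-1}HB\vee\Sigma^nHC
$$
for every spectrum $A$ and every abelian group $G$, where $B$ and $C$ are abelian groups. The corresponding result for localizations is due to Casacuberta and Guti\'errez~\cite{CG05}. Preservation of modules has since been refined and made functorial; see~\cite{CRT}. In the derived category of a hereditary abelian category, where objects split into their homology, the two-degree statement holds for every coreflection~\cite[\S2]{SvR}. For spaces, Chach\'olski, Farjoun, Flores and Scherer~\cite{CFFS15} proved that cellular approximations of nilpotent Postnikov stages are nilpotent Postnikov stages. Their theorem limits the homotopy groups from above. For spectra, where $A$ may be unbounded below, a limit from below is needed as well.

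In this paper we extend the theorem on Eilenberg-Mac\,Lane spectra to spectra with arbitrary $k$-invariants. Let $X$ have finitely many nonzero homotopy groups or, more generally, let $X$ be $H\Z$-nilpotent. We prove in Theorem~\ref{main} that, for all $A$, $f$ and $i$,
\begin{align*}
\pi_iX=\pi_{i+1}X=0\quad&\Longrightarrow\quad\pi_i\Cell_AX=0,\\
\pi_iX=\pi_{i-1}X=0\quad&\Longrightarrow\quad\pi_iL_fX=0.
\end{align*}
For a triangulated functor and a finite Postnikov tower this follows from the Eilenberg-Mac\,Lane case by induction. In general that induction is unavailable. We show instead that orthogonality between nilpotent objects passes to their homotopy groups. The proof uses the Adams tower, in a role like that of the modified Bousfield--Kan tower of~\cite{CFFS15}. The same method shows that the groups $\pi_*P_AX$ depend only on $A$ and $\pi_*X$ (Theorem~\ref{null}).

We then give the vanishing theorem its optimal form. If $X$ has finitely many nonzero homotopy groups, then $\pi_i\Cell_AX=0$ for \emph{every} $A$ if and only if
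$$
\pi_iX=0,\qquad \Ext(\Q,\pi_{i+1}X)=0,\qquad \pi_{i+1}X\otimes\Q/\Z=0
$$
(Theorem~\ref{exact}). In Section~\ref{secZ} we determine all cellularizations of $H\Z$, of which the Bousfield acyclizations were computed in \cite[\S6.1]{Gut12}. There are exactly $2^{2^{\aleph_0}}$ of them, whereas the localizations of $H\Z$ form a proper class~\cite{CG05}.

Theorems \ref{main} and \ref{null} hold for modules over any connective commutative ring spectrum whose $\pi_0$ is hereditary. In the last section we examine this hypothesis. Among regular noetherian rings, it is necessary for Theorem~\ref{main}. One might still expect that in Krull dimension $d$ a cellularization lowers degrees by at most~$d$, as in the Grothendieck-type vanishing theorem of Nakamura and Yoshino~\cite{NY18} for triangulated colocalizations. We disprove this in Theorem~\ref{unbounded}: the ring $k[[x_0,x_1,x_2,x_3]]$ has a cellularization that is not even bounded below. We do not determine the smallest dimension in which this can happen, and we do not treat singular rings of dimension one.

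\section{Cellularization and localization of nilpotent objects}
Let $S$ be a connective commutative ($E_\infty$) ring spectrum and let $\T$ be the homotopy category of $S$-modules, with tensor product $\otimes$ and internal hom $F(-,-)$. This is a connective monogenic stable homotopy category in the sense of~\cite{HPS97}. The homotopy category of spectra and the derived categories of commutative rings are examples. We write $\pi_kX=\T(\Sigma^kS,X)$, $\Lambda=\pi_0S$ and $H=H\Lambda$. The homotopy category of $H$-modules is the derived category $\D(\Lambda)$, and we use the same name for an $H$-module and its image in~$\T$.

We follow the conventions of \cite[\S2]{Gut12} and \cite{CG05}. A map $g$ is an \emph{$A$-cellular equivalence} if $\T(\Sigma^kA,g)$ is bijective for all $k\ge0$. An object $Z$ is \emph{$A$-cellular} if every $A$-cellular equivalence is a $Z$-cellular equivalence. The $A$-cellular objects are closed under suspensions and retracts, and $\Cell_AX\to X$ is an $A$-cellular equivalence with $A$-cellular source. In particular, any $Z$-cellular equivalence $Z\to X$ exhibits $Z$ as $\Cell_ZX$.

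Dually, $Y$ is \emph{$f$-local} if $\T(\Sigma^kf,Y)$ is bijective for all $k\ge0$. A map $g$ is an \emph{$f$-equivalence} if every $f$-local object is $g$-local, and $X\to L_fX$ is an $f$-equivalence with $f$-local target. For $f\colon A\to0$ we get the $A$-null objects and the nullification~$P_A$.

We write $Q\perp N$ if $\T(\Sigma^kQ,N)=0$ for all $k\ge0$. This relation is preserved by extensions and retracts in either variable, and by coproducts and cofibres in the first.

\begin{lem}\label{conn}
Let $W$ and $W'$ be connective. Then $W\otimes-$ preserves $A$-cellular objects and $f$-equivalences. If $Q\perp N$, then $W\otimes Q\perp F(W',N)$.
\end{lem}
\begin{proof}
If a map $h$ is bijective on $\pi_k$ for all $k\ge0$, then $\T(V,h)$ is bijective for every connective $V$. Apply this to $F(Z,g)$, with $Z$ an $A$-cellular object and $g$ an $A$-cellular equivalence; to $F(g,Y)$, with $g$ an $f$-equivalence and $Y$ an $f$-local object; and to $F(Q,N)\to0$. The claims follow by adjunction.
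\end{proof}

\begin{lem}\label{tri}
Let $X\to N\to Q\to\Sigma X$ be a triangle. If $X\to N$ is an $f$-localization, or if $\Sigma^{-1}Q\to X$ is an $A$-cellularization, then $Q\perp N$.
\end{lem}
\begin{proof}
In the first case $\T(\Sigma^kN,N)\to\T(\Sigma^kX,N)$ is bijective for all $k\ge0$. In the second case, with $C=\Sigma^{-1}Q$, so is $\T(\Sigma^kC,C)\to\T(\Sigma^kC,X)$. Now use the long exact sequences of the triangle.
\end{proof}

Let $I$ be the fibre of $S\to H$, so that $\pi_kI=0$ for $k\le0$. We denote its $n$-th tensor power by $I^n$ and the cofibre of $I^n\to S$ by $S/I^n$.

\begin{defn}
An object $X$ is \emph{nilpotent} if the map $I^n\otimes X\to X$ is zero for some $n\geq1$. It is \emph{bounded} if it has finitely many nonzero homotopy groups.
\end{defn}

For spectra, the first notion is $H\Z$-nilpotence in the sense of Bousfield~\cite{Bou79}. The next lemma is standard.

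\begin{lem}\label{nil}
The nilpotent objects form a thick subcategory that contains all $H$-modules and all bounded objects. If $X$ is nilpotent, then for some $n$ it is a retract of a finite iterated extension of the $H$-modules $H\otimes I^k\otimes X$, $0\le k<n$. The same holds with the $H$-modules $F(H\otimes I^k,X)$.
\end{lem}
\begin{proof}
Closure under shifts and retracts is clear. Let $X'\to X\to X''$ be a triangle in which $X'$ and $X''$ are nilpotent with exponents $n$ and $m$. The map $I^m\otimes X\to X$ lifts to $X'$, so it vanishes on $I^n\otimes I^m\otimes X$. If $X$ is an $H$-module, then $X\to H\otimes X$ has a retraction, so $n=1$ works. If $\pi_*X$ lies in degrees $[a,b]$, then $\pi_*(I^n\otimes X)$ lies in degrees $\ge a+n$, so any $n>b-a$ works.

If $I^n\otimes X\to X$ is zero, so is its adjoint $X\to F(I^n,X)$. Hence $X$ is a retract of both $(S/I^n)\otimes X$ and $F(S/I^n,X)$. Finally, $S/I^n$ is an iterated extension of the cofibres $H\otimes I^k$ of the maps $I^{k+1}\to I^k$, $0\le k<n$.
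\end{proof}

\begin{prop}\label{pres}
If $X$ is nilpotent, then so are $\Cell_AX$ and $L_fX$.
\end{prop}
\begin{proof}
Suppose that $I^n\otimes X\to X$ is zero, and let $C=\Cell_AX$. The composite $I^n\otimes C\to C\to X$ factors through this map, so it is zero. Since $I^n\otimes C$ is $A$-cellular by Lemma~\ref{conn}, the map $I^n\otimes C\to C$ is zero. Similarly, $I^n\otimes L_fX\to L_fX$ vanishes after composition with the $f$-equivalence $I^n\otimes X\to I^n\otimes L_fX$, and so it is zero.
\end{proof}

\section{Homotopy groups of cellularizations and localizations}
In this section $\Lambda$ is hereditary, and $\Hom$ and $\Ext=\Ext^1$ are taken over $\Lambda$. For any $X$ in $\T$ we define the $H$-module
$$
\gr X=\coprod\nolimits_{i\in\Z}\Sigma^iH\pi_iX.
$$
Every $H$-module $X$ is isomorphic to $\gr X$. Realizing a projective resolution of length one of a $\Lambda$-module $G$, we get a Moore object $SG$. It satisfies $H\otimes SG\cong HG$, and there are exact sequences, natural in $Y$,
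\begin{equation}\label{uct}
0\longrightarrow\Ext(G,\pi_{k+1}Y)\longrightarrow\T(\Sigma^kSG,Y)\longrightarrow\Hom(G,\pi_kY)\longrightarrow0.
\end{equation}
Recall also that $\T(HG,HG')=\Hom(G,G')$ and $\T(HG,\Sigma HG')=\Ext(G,G')$.

\begin{lem}\label{real}
For every triangle $X\to Y\to Z\to\Sigma X$ in $\T$ there is a triangle $\gr X\to\gr Y\to\gr Z\to\Sigma\gr X$ in $\D(\Lambda)$.
\end{lem}
\begin{proof}
Let $u_i\colon\pi_iX\to\pi_iY$ be the induced maps. Together with any classes $e_i\in\Ext(\pi_iX,\pi_{i+1}Y)$, they define a map $\gr X\to\gr Y$ in $\D(\Lambda)$. The group $\pi_{i+1}$ of its cofibre is an extension of $\ker u_i$ by $\coker u_{i+1}$. Up to sign, its class is the image of $e_i$ under
$$
\Ext(\pi_iX,\pi_{i+1}Y)\longrightarrow\Ext(\ker u_i,\coker u_{i+1}).
$$
This map is onto because $\Ext^2$ vanishes. So we can choose each $e_i$ to produce the extension $\pi_{i+1}Z$, and then the cofibre is isomorphic to $\gr Z$.
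\end{proof}

Consider the following condition on two objects $Q$ and $N$ of $\T$:
\begin{equation}\label{alg}
\Hom(\pi_iQ,\pi_jN)=0\ \text{ for } i\le j,\qquad \Ext(\pi_iQ,\pi_jN)=0\ \text{ for } i<j.
\end{equation}
It says exactly that $\D(\Lambda)(\Sigma^k\gr Q,\gr N)=0$ for all $k\ge0$. By Lemma~\ref{real}, it is therefore preserved by extensions in $\T$, in either variable. It is also preserved by retracts. (Closure properties of this kind are studied systematically in~\cite{SvR}.)

\begin{prop}\label{key}
Let $Q$ and $N$ be objects in $\T$.
\begin{itemize}
\item[{\rm (i)}] If $Q$ and $N$ are nilpotent and $Q\perp N$, then \eqref{alg} holds.
\item[{\rm (ii)}] If \eqref{alg} holds, then $\gr Q\perp N$ and $\gr Q\perp\gr N$ in $\T$.
\end{itemize}
\end{prop}
\begin{proof}
For (i), assume first that $Q$ and $N$ are $H$-modules. Then $\Sigma^iH\pi_iQ$ and $\Sigma^jH\pi_jN$ are retracts of $Q$ and $N$. Hence $\T(\Sigma^{i+k}H\pi_iQ,\Sigma^jH\pi_jN)=0$ for $k\ge0$, and the values $k=j-i$ and $k=j-i-1$ give \eqref{alg}.

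In general, Lemma~\ref{conn} shows that $H\otimes I^k\otimes Q\perp F(H\otimes I^l,N)$ for all $k,l\ge0$. These are pairs of $H$-modules, so they satisfy \eqref{alg}. By Lemma~\ref{nil}, we reach $(Q,N)$ from them by finitely many extensions and a retract in each variable.

For (ii), let $M=\coprod_i\Sigma^iS\pi_iQ$. By \eqref{uct} and \eqref{alg} we have $M\perp N$, so $\gr Q\cong H\otimes M\perp N$ by Lemma~\ref{conn}. The same argument applies to $\gr N$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be nilpotent, let $A$ be any object and $f$ any map in $\T$, and suppose that $\pi_iX=0$.
\begin{itemize}
\item[{\rm (i)}] If $\pi_{i+1}X$ is injective (e.g.\ zero), then $\pi_i\Cell_AX=0$.
\item[{\rm (ii)}] If $\pi_{i-1}X$ is projective (e.g.\ zero), then $\pi_iL_fX=0$.
\end{itemize}
\end{thm}
\begin{proof}
Let $X\to N\to Q\to\Sigma X$ be the triangle with $Q=\Sigma\Cell_AX$ in case (i), and with $N=L_fX$ in case (ii). All its terms are nilpotent by Proposition~\ref{pres} and Lemma~\ref{nil}, and $Q\perp N$ by Lemma~\ref{tri}. Thus Proposition~\ref{key} gives
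\begin{equation}\label{hom}
\Hom(\pi_jQ,\pi_jN)=0\quad\text{for all } j.
\end{equation}

In case (i) the sequence $\pi_{i+1}X\to\pi_{i+1}N\to\pi_{i+1}Q\to0$ is exact. Over a hereditary ring, quotients of injective modules are injective. Hence $\pi_{i+1}Q=\pi_i\Cell_AX$ is a direct summand of $\pi_{i+1}N$, and it vanishes by \eqref{hom}.

In case (ii) the sequence $0\to\pi_iN\to\pi_iQ\to\pi_{i-1}X$ is exact, and the image of the last map is projective. Hence $\pi_iN$ is a direct summand of $\pi_iQ$, and it vanishes by \eqref{hom}.
\end{proof}

\begin{cor}\label{range}
If the homotopy groups of $X$ lie in degrees $[a,b]$, then those of $\Cell_AX$ lie in $[a-1,b]$ and those of $L_fX$ lie in $[a,b+1]$. If $X$ has $r$ nonzero homotopy groups, then $\Cell_AX$ and $L_fX$ have at most $2r$. \qed
\end{cor}

For nullifications we can say more. Let $F_AX$ be the fibre of $X\to P_AX$. By \cite[\S4]{Gut12}, we have $P_AF_AX=0$, and $F_A=\Cell_A$ whenever the $A$-cellular objects are closed under extensions.

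\begin{thm}\label{null}
If $X$ is nilpotent, then $\gr P_AX\cong P_A\gr X$ and $\gr F_AX\cong F_A\gr X$ for every $A$. Consequently, writing $X_i=\Sigma^iH\pi_iX$, there are isomorphisms
$$
\pi_iP_AX\cong\pi_iP_AX_i\oplus\pi_iP_AX_{i-1},\qquad
\pi_iF_AX\cong\pi_iF_AX_i\oplus\pi_iF_AX_{i+1}.
$$
\end{thm}
\begin{proof}
The objects $N=P_AX$ and $C=F_AX$ are nilpotent. From $A\perp N$ we get $H\otimes A\perp N$, and so $H\otimes A\perp\gr N$ by Proposition~\ref{key}. Every map from $\Sigma^kA$ to the $H$-module $\gr N$ factors through $\Sigma^kH\otimes A$. Hence $\gr N$ is $A$-null.

The object $Y=P_A\gr C$ is nilpotent and $A$-null. Since $P_AC=0$, we have $C\perp Y$, and so $\gr C\perp Y$ by Proposition~\ref{key}. Thus the nullification map $\gr C\to Y$ is zero, which forces $Y=0$. It follows that the triangle $\gr C\to\gr X\to\gr N$ of Lemma~\ref{real} is the nullification triangle of $\gr X$.

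By Corollary~\ref{range}, the homotopy of $P_AX_i$ lies in degrees $i$ and $i+1$. Therefore $\coprod_iP_AX_i\cong\prod_iP_AX_i$, which is $A$-null. Coproducts of $A$-null equivalences are $A$-null equivalences, so $P_A\gr X\cong\coprod_iP_AX_i$ and $F_A\gr X\cong\coprod_iF_AX_i$. This gives the formulas.
\end{proof}

\begin{exmp}
Theorem~\ref{null} does not extend to arbitrary cellularizations. Let $A=H\Z/2$ and let $X$ be the fibre of $Sq^{n+1}\colon A\to\Sigma^{n+1}A$, where $n\ge1$. The identity of $A$ does not lift to $X$, so $\Sigma^nA\to X$ is an $A$-cellular equivalence. Thus $\Cell_AX\cong\Sigma^nA$, whereas $\gr X=A\vee\Sigma^nA$ is $A$-cellular.
\end{exmp}

\section{Cellularization of bounded spectra}
In this section and the next, $\T$ is the homotopy category of spectra. We find the exact set of degrees in which a cellularization of a given bounded spectrum can be nonzero. For standard facts on abelian groups we refer to~\cite{Fuc15}. In particular, if $\Ext(\Q,G)=0$, then $\Ext(B,G)=0$ for every torsion-free $B$. Also, $G\otimes\Q/\Z=0$ if and only if every torsion-free quotient of $G$ is divisible. We write $G[p]$ for the kernel of multiplication by $p$ on $G$.

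\begin{lem}\label{isog}
If $Y$ is bounded, then $r\cdot\mathrm{id}_Y$ factors through $Y\to H\Z\wedge Y$ for some integer $r\ge1$.
\end{lem}
\begin{proof}
Suppose that $\pi_*Y$ lies in degrees $[a,a+m]$, and let $S\to S_m$ be the Postnikov section with homotopy in degrees $[0,m]$. By connectivity, $\mathrm{id}_Y$ factors through $Y\to S_m\wedge Y$. The fibre of $S_m\to H\Z$ is bounded and has finite homotopy groups, so its identity has finite order $r$. Thus $r\cdot\mathrm{id}_{H\Z}$ lifts to a map $H\Z\to S_m$. The composite $S\to H\Z\to S_m$ is $r$ times the canonical map, and we smash it with $Y$.
\end{proof}

\begin{thm}\label{exact}
Let $X$ be a bounded spectrum, $i\in\Z$ and $G=\pi_{i+1}X$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\pi_i\Cell_AX=0$ for every spectrum $A$.
\item[{\rm (ii)}] $\pi_iX=0$, $\Ext(\Q,G)=0$ and $G\otimes\Q/\Z=0$.
\end{itemize}
\end{thm}
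\begin{proof}
The identity of $X$ is a cellularization. So are the maps $F(S\Q,X)\to X$ and $\Sigma^{-1}S(\Q/\Z)\wedge X\to X$, since in each case there are no nonzero maps of any degree from the source to the cofibre. The groups $\pi_i$ of the three sources contain $\pi_iX$, $\Ext(\Q,G)$ and $G\otimes\Q/\Z$, respectively. Thus (i) implies (ii).

Assume (ii). Let $C=\Cell_AX$ and let $N$ be the cofibre of $C\to X$. Put $B=\pi_iC$ and $M=\pi_{i+1}N$. There is an exact sequence
$$
0\longrightarrow G'\longrightarrow M\longrightarrow B\longrightarrow0
$$
in which $G'$ is a quotient of $G$, so $\Ext(\Q,G')=0$ and $G'\otimes\Q/\Z=0$. By \eqref{hom} we have $\Hom(B,M)=0$. If $B$ is torsion-free, then the sequence splits and $B=0$. So suppose that $B[p]\ne0$ for some prime $p$. We derive a contradiction in each of two cases.

\emph{Case 1: $B\ne pB$.} Then $\Hom(B,M)=0$ implies $M[p]=0$. Thus $G'$ has no $p$-torsion, and it is divisible modulo torsion, so $G'=pG'$. This contradicts the exactness of $M[p]\to B[p]\to G'/pG'$.

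\emph{Case 2: $B=pB$.} Then $\Z/p^\infty$ is a direct summand of $B$. The spectrum $C$ is bounded by Corollary~\ref{range}, so we may choose $r$ as in Lemma~\ref{isog} for both $X$ and~$C$. The kernel of the Hurewicz map $B\to\pi_i(H\Z\wedge C)$ is killed by $r$, so its target also has a summand $\Z/p^\infty$. Hence $\Sigma^iH\Z/p^\infty$ is a retract of $H\Z\wedge C$, and is therefore $A$-cellular.

For any map $\alpha\colon\Sigma^iS\Z/p^\infty\to X$, the multiple $r\alpha$ factors through
$$
H\Z\wedge\Sigma^iS\Z/p^\infty\cong\Sigma^iH\Z/p^\infty.
$$
So $r\alpha$ lifts to $C$ and becomes zero in $N$. Write $E(-)=\Ext(\Z/p^\infty,-)$. By \eqref{uct}, we have shown that $r$ kills the map $E(G)\to E(M)$. Since $E(G)\to E(G')$ is onto, $rE(G')$ lies in the kernel $T$ of $E(G')\to E(M)$.

Now $\Hom(\Z/p^\infty,M)=0$, so $T\cong\Hom(\Z/p^\infty,B)$. This group is nonzero and torsion-free, and $\bigcap_np^nT=0$. The connecting map $G'\to E(G')$ is onto, because $\Ext(\Z[1/p],G')=0$. Hence $rE(G')$, which lies between $rT$ and $T$, is a torsion-free quotient of $G'$ that is not divisible. This contradicts $G'\otimes\Q/\Z=0$.
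\end{proof}

\begin{exmp}
The bounds of Corollary~\ref{range} are attained. For cellularizations, take $X=\bigvee_{j=1}^r\Sigma^{2j}H(\Z\oplus\Z/p^\infty)$. The cellularization $\Sigma^{-1}S(\Q/\Z)\wedge X$ is nonzero in all degrees $1,\dots,2r$. The $p$-completion of $X$ is nonzero in all degrees $2,\dots,2r+1$.
\end{exmp}

\begin{exmp}
Boundedness on one side does not suffice. Let $k(1)\to K(1)$ be the connective cover of the first Morava $K$-theory at $p$, and let $C$ be its fibre. Recall that $K(1)\wedge H\Z/p=0$. The spectrum $C$ is a colimit of finite extensions of shifts of $H\Z/p$, so it is $K(1)$-acyclic and $F(C,K(1))=0$. The spectrum $k(1)$ is a limit of such extensions, so $F(K(1),k(1))=0$. Hence
$$
\Cell_C\,k(1)\cong C\qquad\text{and}\qquad\Cell_{K(1)}\Sigma C\cong K(1).
$$
Here $k(1)$ is bounded below and $C$ is not, while $\Sigma C$ is bounded above and $K(1)$ is not.
\end{exmp}

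\section{Cellularizations of the integral Eilenberg-Mac\,Lane spectrum}\label{secZ}
Let $\Zh=\prod_p\Zh_p$ be the profinite completion of $\Z$, and let $e_p\in\Zh$ be the idempotent of the factor $\Zh_p$. Recall that $\Zh/\Z$ is a $\Q$-vector space. A homomorphism from $\Zh$ to a reduced group is therefore determined by its value at $1$.

\begin{thm}\label{HZ}
The cellularizations of $H\Z$ are exactly the fibres of the maps $H\Z\to HG$ induced by $1\in G$, where $G$ is either
\begin{itemize}
\item[{\rm (a)}] a group with $\Z\subseteq G\subseteq\Q$, or
\item[{\rm (b)}] a $\Zh$-module with $\prod_{p\in P}\Zh_p\subseteq G\subseteq\prod_{p\in P}p^{-k_p}\Zh_p$, for some set of primes $P$ and some integers $k_p\ge0$.
\end{itemize}
The fibre is $H\Z$ if $P=\emptyset$ in {\rm (b)}, and $\Sigma^{-1}H(G/\Z)$ in all other cases. There are exactly $2^{2^{\aleph_0}}$ homotopy types of spectra of the form $\Cell_AH\Z$.
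\end{thm}
\begin{proof}
By \cite[Theorem 6.3]{Gut12}, $\Cell_AH\Z\cong\Sigma^{-1}HB\vee HC$. If the induced map $C\to\Z$ is nonzero, then $\Z$ is a summand of $C$, so $H\Z$ is $A$-cellular. If it is zero, then the inclusion of the $A$-cellular object $HC$ is zero by the universal property, so $C=0$. It remains to consider maps $c\colon\Sigma^{-1}HB\to H\Z$. Such a map is the class $\varepsilon$ of an extension $0\to\Z\to G\to B\to0$, and its cofibre is $HG$.

For an abelian group $W$, the map $c$ is a $\Sigma^{-1}HW$-cellular equivalence if and only if $\Hom(W,\Z)=0$ and $\Hom(W,B)\to\Ext(W,\Z)$ is bijective. By the six-term exact sequence, this means that
\begin{equation}\label{star}
\Hom(W,G)=0\quad\text{and}\quad\Ext(W,\Z)\to\Ext(W,G)\ \text{ is zero}.
\end{equation}
So $c$ is a cellularization if and only if \eqref{star} holds for $W=B$.

\emph{Necessity.} Let $c$ be a cellularization. Then \eqref{star} holds for $B$ and its summands. It holds for $B\otimes\Q$ and its summands too, by Lemma~\ref{conn} applied to $S\Q$.

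We first show that $G$ is torsion-free. Suppose that $G[p]\ne0$. Then $B[p]\ne0$, and $B=pB$ because $\Hom(B,G)=0$. So $\Z/p^\infty$ is a summand of $B$ and satisfies~\eqref{star}. Restriction $\Ext(\Z/p^\infty,\Z)\to\Ext(\Z/p,\Z)$ is onto, so $\Ext(\Z/p,\Z)\to\Ext(\Z/p,G)$ is zero. This says that $1\in pG$. Together with $B=pB$, it gives $G=pG$. But then $G$ contains $\Z/p^\infty$, contradicting \eqref{star}.

If $B$ is torsion, then $G$ is of type (a). Otherwise \eqref{star} holds for $W=\Q$. Then $G$ is reduced, so it embeds in its $\Z$-adic completion $\widehat G=\prod_p\widehat G_p$. Moreover, \eqref{star} holds for $W=\Zh/\Z$, so $\Z\to G$ extends to a map $j\colon\Zh\to G$.

We claim that $G$ is a $\Zh$-submodule of $\widehat G$. View $\alpha\in\Zh$ as a map $\Z\to\Zh$. Since $\Ext(B,\Zh/\Z)=0$, the class $\alpha_*\varepsilon\in\Ext(B,\Zh)$ comes from $\Ext(B,\Z)$. Hence $j_*\alpha_*\varepsilon=0$ by \eqref{star}. This means that $j\alpha\colon\Z\to G$ extends to an endomorphism $\rho_\alpha$ of $G$. The extension is unique because $\Hom(B,G)=0$, so it is additive in $\alpha$ and $\rho_1=\mathrm{id}$. For $g\in G$, the homomorphisms $\alpha\mapsto\rho_\alpha(g)$ and $\alpha\mapsto\alpha g$ from $\Zh$ to $\widehat G$ agree at $1$, so they are equal. This proves the claim.

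Thus $G_p=e_pG$ is a summand of $G$, and $G\subseteq\prod_pG_p$. The $\Zh_p$-linear maps $G_p\to\Zh_p$ separate points, since $\widehat G_p$ is the completion of a free $\Zh_p$-module. No nonzero such map can kill $e_p\cdot1$: otherwise, following it by an embedding $\Zh_p\to G_p$ would give a nonzero map $B\to G$. So evaluation at $e_p\cdot1$ embeds $\Hom_{\Zh_p}(G_p,\Zh_p)$ in~$\Zh_p$. It follows that either $G_p=0$, or $G_p\cong\Zh_p$ and $e_p\cdot1\ne0$. Hence $G$ is of type (b), with $P=\{p: G_p\ne0\}$.

\emph{Sufficiency.} In case (a), $B\subseteq\Q/\Z$ and $\Hom(B,\Z)=0$. Every homomorphism $B\to\Q/\Z$ has image in $B$. So $\Hom(B,B)\to\Ext(B,\Z)\cong\Hom(B,\Q/\Z)$ is bijective, as required.

In case (b), we may assume that $P\ne\emptyset$. Every endomorphism of $G$ is $\Zh$-linear. If it kills $1$, then it kills each $e_pG$, and so it is zero. Thus $\Hom(B,G)=0$. Let $J=\prod_{p\in P}\Zh_p$. Since $G$ is torsion-free, $\Ext(G,J)=0$, so the $\Zh$-module $\Ext(B,J)$ is generated by the image of $\varepsilon$. The image of $\varepsilon$ in $\Ext(B,G)$ is zero, so $\Ext(B,J)\to\Ext(B,G)$ is zero. As $\Z\to G$ factors through $J$, we obtain \eqref{star} for $W=B$.

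\emph{Counting.} All these groups have cardinality at most $2^{\aleph_0}$, which gives the upper bound. For the lower bound, let $P$ be the set of all primes and let every $k_p$ be $1$. Then $G$ corresponds to an ideal $K=G/\Zh$ of $\prod_p\Z/p$, and $K$ is the quotient of $B$ by its largest divisible subgroup. There are $2^{2^{\aleph_0}}$ maximal ideals containing $\bigoplus_p\Z/p$, one for each nonprincipal ultrafilter on $P$. For these, $K\to K/pK$ is the $p$-th projection. So a group isomorphism between two of them is multiplication by a unit, and the two ideals are equal.
\end{proof}

The acyclizations found in \cite[\S6.1]{Gut12} correspond to the subrings of $\Q$ in (a) and to the rings $\prod_{p\in P}\Zh_p$ in (b).

\section{Cellularization in higher Krull dimension}
We now drop the assumption that $\Lambda$ is hereditary. For the facts on local cohomology used below, see~\cite[Chapter 3]{BH93}.

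\begin{prop}
If $\Lambda$ is noetherian of Krull dimension at least two, then there are a $\Lambda$-module $G$ and an object $A$ such that $\pi_{-2}\Cell_AHG\ne0$. Hence, for regular noetherian $\Lambda$, the conclusion of Theorem~\ref{main} holds if and only if $\dim\Lambda\le1$.
\end{prop}
\begin{proof}
Let $\mathfrak p$ be a prime of height two, let $G=\Lambda_{\mathfrak p}$, and let $x,y\in\mathfrak p$ give a system of parameters of $\Lambda_{\mathfrak p}$. Write $\Gamma_x$ for the fibre of $S\to S[1/x]$, and put $A=\Gamma_x\otimes\Gamma_y\otimes HG$. The cofibre of $A\to HG$ is an extension of two objects, on which $x$ and $y$, respectively, act invertibly. So it receives no nonzero maps from shifts of $A$, and $A\cong\Cell_AHG$. Finally, $\pi_{-2}A=H^2_{(x,y)}(\Lambda_{\mathfrak p})\ne0$ by Grothendieck's non-vanishing theorem.
\end{proof}

The cellularization just used lowers degrees by no more than the dimension. We finish by showing that in general there is no bound at all. From now on $k$ is an infinite field, $R=k[[x_0,x_1,x_2,x_3]]$ and $\T=\D(R)$. Thus $\pi_*$ is homology and $F(-,-)$ is the derived Hom. We identify modules with complexes concentrated in degree zero.

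Choose points $p_1,p_2,\dots$ in $\mathbb P^3(k)$, any four of which span $\mathbb P^3$; distinct points on a twisted cubic will do. Form the alternating chain of lines and planes
$$
Y_1=\langle p_1,p_2\rangle,\quad Y_2=\langle p_2,p_3,p_4\rangle,\quad Y_3=\langle p_4,p_5\rangle,\quad Y_4=\langle p_5,p_6,p_7\rangle,\quad\dots
$$
Then $Y_i\cap Y_{i+1}$ is a single point $y_i$, which lies on no other $Y_j$. For $i\ge1$, let $\q_i$ be the prime ideal of $R$ generated by the linear forms vanishing on $Y_i$, and put $\q_0=0$. For $i\ge0$, let $\m_i=\q_i+\q_{i+1}$. So $\m_0=\q_1$, and for $i\geq1$ the ideal $\m_i$ is the prime of height three defined by $y_i$. For $j\ge1$ we have
\begin{equation}\label{inc}
\q_j\subseteq\m_i\quad\text{if and only if}\quad j\in\{i,i+1\}.
\end{equation}
For $i\ge0$, let $E_i$ be the injective hull of $R/\m_i$, and define
$$
M_i=H^{\hgt\q_i}_{\q_i}(R_{\m_i}),\qquad K_i=\Sigma^{-\lceil i/2\rceil}M_i.
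$$
Each $M_i$ is a nonzero $\q_i$-power torsion $R_{\m_i}$-module, and $K_0=M_0=R_{\q_1}$.

\begin{lem}\label{homs}
Let $j\ge1$. Then $F(K_j,K_i)=0$ unless $i\in\{j-1,j\}$. Moreover, $F(K_j,K_{j-1})\cong\Sigma^{-1}\Hom_R(M_j,E_{j-1})$, compatibly with endomorphisms of $M_j$.
\end{lem}
\begin{proof}
If $\q_j\not\subseteq\m_i$, then $(M_j)_{\m_i}=0$, so $F(M_j,M_i)=0$. By \eqref{inc}, this proves the first claim.

Now let $i=j-1$ and $d=\hgt\m_i-\hgt\q_i$. The ideal $\q_i$ is generated by a regular sequence, so $M_i\cong\Sigma^{\hgt\q_i}\mathbf R\Gamma_{\q_i}R_{\m_i}$. Since $R_{\m_i}$ is regular,
$$
\mathbf R\Gamma_{\q_j}M_i\cong\Sigma^{\hgt\q_i}\mathbf R\Gamma_{\m_i}R_{\m_i}\cong\Sigma^{-d}E_i.
$$
As $M_j$ is $\q_j$-power torsion, it follows that $F(M_j,M_i)\cong\Sigma^{-d}\Hom_R(M_j,E_i)$. Finally, $d=2$ for even $i$ and $d=1$ for odd $i$, so $\lceil j/2\rceil-\lceil i/2\rceil=d-1$.
\end{proof}

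\begin{lem}\label{theta}
For each $j\ge1$ there is a homomorphism $\theta_j\colon M_j\to E_{j-1}$ such that $\theta_ja\ne0$ for every nonzero endomorphism $a$ of $M_j$.
\end{lem}
\begin{proof}
Let $D=R/\q_j$, with field of fractions $L$. The annihilator of $\q_j$ in $M_j$ is isomorphic to $D_{\m_j}$. The image of a nonzero endomorphism is an $R_{\m_j}$-submodule, and it meets this annihilator in a nonzero ideal. Since $E_{j-1}$ is injective, it suffices to find an $R$-linear map $D_{\m_j}\to E_{j-1}$ that kills no nonzero ideal. For $j=1$, take the inclusions $D_{\m_1}\subseteq L\subseteq E_0$.

Let $j\ge2$ and $r=\dim Y_j$. Since $y_{j-1}\ne y_j$, the ideal $\m_{j-1}D$ is generated by linear forms $u_1,\dots,u_r$ none of which vanishes at $y_j$. They are units in $D_{\m_j}$ and form a regular system of parameters of $D_{\m_{j-1}}$. Let $v\colon L^\times\to\Z^r$ be the lexicographic valuation defined by these parameters, with valuation ring $(V,\mathfrak n)$. Then $V$ dominates $D_{\m_{j-1}}$ and has the same residue field, which is an $R$-submodule of $E_{j-1}$.

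Extend the inclusion $V/\mathfrak n\to E_{j-1}$ to an $R$-linear map $L/\mathfrak n\to E_{j-1}$. The resulting map $L\to E_{j-1}$ is nonzero on every element of valuation zero. Every nonzero ideal of $D_{\m_j}$ contains such an element, obtained by multiplying any nonzero element of it by a Laurent monomial in $u_1,\dots,u_r$.
\end{proof}

\begin{thm}\label{unbounded}
There is an object $A$ in $\D(R)$ such that $\pi_i\Cell_AR\ne0$ for all $i<0$.
\end{thm}
\begin{proof}
By Lemma~\ref{homs}, we may regard $\theta_j$ as a map $K_j\to\Sigma K_{j-1}$. Put $N_{-1}=0$ and $N_0=K_0$, and define triangles
$$
N_{j-1}\longrightarrow N_j\longrightarrow K_j\longrightarrow\Sigma N_{j-1}
$$
inductively, by taking the last map to be the lift of $\theta_j$ along $\Sigma N_{j-1}\to\Sigma K_{j-1}$. The lift exists because $F(K_j,N_{j-2})=0$, and it is zero on homology for degree reasons. Let $N$ be the homotopy colimit of the $N_j$. Then $\pi_iN=0$ for $i>0$, $\pi_0N=R_{\q_1}$, and $\pi_{-n}N$ is an extension of $M_{2n}$ by $M_{2n-1}$ for $n\ge1$.

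We claim that $K_j\perp N$ for $j\ge1$. By Lemma~\ref{homs}, $F(K_j,N_n/N_j)=0$ for all $n\ge j$. The homology of $N/N_n$ lies in degrees $\le-n/2$, so letting $n$ grow gives $F(K_j,N/N_j)=0$. Since also $F(K_j,N_{j-2})=0$, we obtain a triangle
$$
F(K_j,N)\longrightarrow F(K_j,K_j)\xrightarrow{\ (\theta_j)_*\ }F(K_j,\Sigma K_{j-1}).
$$
The last two terms have no homology in positive degrees, and $(\theta_j)_*$ is injective on $\pi_0$ by Lemma~\ref{theta}. This proves the claim. By passing to extensions and a homotopy colimit, we get $N/N_0\perp N$.

Let $Q$ be the cofibre of the composite $R\to R_{\q_1}=N_0\to N$. It is an extension of $N/N_0$ by the torsion module $R_{\q_1}/R$. We have $R_{\q_1}/R\perp N$, because $\pi_0N$ is torsion-free and $\pi_iN=0$ for $i>0$. Hence $Q\perp N$.

Let $A=\Sigma^{-1}Q$, so that there is a triangle $A\xrightarrow{\ c\ }R\to N\to\Sigma A$. Since $Q\perp N$, the maps
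$$
c_*\colon\T(\Sigma^nA,A)\longrightarrow\T(\Sigma^nA,R)
$$
are injective for all $n\ge0$. To see that they are onto, note that no $\m_i$ is maximal, so some variable $x$ acts invertibly on $M_i$. Since $R$ is $x$-adically complete, $F(R[1/x],R)=0$, and therefore $F(M_i,R)=0$. Thus $F(N,R)=0$, and $c$ induces an isomorphism $R\cong F(A,R)$. So $\T(\Sigma^nA,R)=0$ for $n>0$, and $\T(A,R)$ consists of the multiples of $c$, which lie in the image of $c_*$.

We have shown that $A\cong\Cell_AR$. Finally, $\pi_{-1}A\cong R_{\q_1}/R\ne0$ and $\pi_{-n-1}A\cong\pi_{-n}N\ne0$ for all $n\ge1$.
\end{proof}

\end{document}
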